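\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{ex}[defn]{Example}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{rem}[defn]{Remark}

\title{$\Z^{d}$-odometers and the integrability of orbit cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Free $\Z^d$-odometers have been classified up to topological orbit
equivalence and up to continuous orbit equivalence, and for $d\geq 2$
the two answers are very different. We locate the point at which one
changes into the other. If two free $\Z^d$-odometers are orbit
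equivalent, then the homeomorphism matching their orbits can be chosen
so that both cocycles satisfy any prescribed integrability condition.
If one cocycle is essentially bounded, then both are continuous. For
odometers of $\Z^d$ and $\Z^{d'}$ with $d>d'$, we give the
classification for every concave integrability condition. In
particular, we classify free odometers of all ranks up to topological
orbit equivalence with cocycles in $L^p$, for every $0<p\leq\infty$.
\end{abstract}

\section{Introduction}

We start by fixing the systems to be studied, in the notation of
Giordano, Putnam and Skau \cite{GPS}.

Let $\Z^d\subseteq H\subseteq\Q^d$ be a group which is dense in $\Q^d$.
The Pontryagin dual $Y_H$ of $H/\Z^d$ is a Cantor group containing
$\Z^d$ as a dense subgroup. Translation gives a free, minimal action
$\psi_H$ of $\Z^d$, which we write as $\psi_H^v(x)=x+v$. Its only
invariant probability measure is the Haar measure $\mu$. Up to
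conjugacy, the systems $(Y_H,\psi_H)$ are all the free
$\Z^d$-odometers. Throughout, $\Z^{d'}\subseteq H'\subseteq\Q^{d'}$ is a
second dense group, $\mu'$ is the Haar measure of $Y_{H'}$ and
$|\cdot|$ is the $\ell^1$-norm.

\begin{defn}
An \emph{orbit equivalence} is a homeomorphism $h:Y_H\to Y_{H'}$ which
maps every orbit onto an orbit. Its \emph{cocycle}
$\alpha_h:Y_H\times\Z^d\to\Z^{d'}$ is given by
\[
h(x+v)=h(x)+\alpha_h(x,v).
\]
We call $h$ a \emph{continuous orbit equivalence} if $\alpha_h$ and
$\alpha_{h^{-1}}$ are continuous.
\end{defn}

The invariant measures of an action depend only on its orbits, so an
orbit equivalence carries $\mu$ to $\mu'$. The \emph{superindex}
$[[H:\Z^d]]$ is the set of finite indices $[K:\Z^d]$ of groups
$\Z^d\subseteq K\subseteq H$. The following is the main theorem of
\cite{GPS}. Its first three parts were proved there for $d,d'\leq2$, and
in all ranks by Merenkov and Sabitova \cite{MS}. Related results are in
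\cite{CM} and \cite{Li}.

\begin{thm}[\cite{GPS}, \cite{MS}]
\label{known}
The systems $(Y_H,\psi_H)$ and $(Y_{H'},\psi_{H'})$ are
\begin{enumerate}
\item conjugate if and only if $d=d'$ and $H=H'$;
\item isomorphic if and only if $d=d'$ and $AH=H'$ for some $A$ in
$GL_d(\Z)$;
\item continuously orbit equivalent if and only if $d=d'$ and $AH=H'$
for some $A$ in $GL_d(\Q)$ with $\det A=\pm1$;
\item orbit equivalent if and only if $[[H:\Z^d]]=[[H':\Z^{d'}]]$.
\end{enumerate}
\end{thm}

Part 3 concerns bounded cocycles, while part 4 gives no information on
the size of the cocycles. Our subject is the range in between.

\begin{defn}
A \emph{gauge} is a non-decreasing function
$\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. An orbit
equivalence $h$ is \emph{$\omega$-integrable} if
\[
\int\omega(c\,|\alpha_h(x,v)|)\,d\mu(x)<\infty
\]
for all $v$ in $\Z^d$ and all $c>0$. If, in addition, $h^{-1}$ is
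$\omega'$-integrable, the two systems are \emph{$(\omega,\omega')$-orbit
equivalent}. When $\omega'=\omega$, they are \emph{$\omega$-orbit
equivalent}.
\end{defn}

Conditions of this kind have mostly been studied in the measurable
category, where $h$ need not be continuous and a null set of orbits may
be discarded. There, integrability of the cocycles forces flip conjugacy
of ergodic $\Z$-actions \cite{Be}, but even boundedness does not force
isomorphism when $d\geq2$ \cite{FF}. Naryshkin and Petrakos \cite{NP}
showed that any two $\Z$-odometers are equivalent for every sublinear
gauge, and asked about higher rank. For $d>d'$, the critical exponent
$d'/d$ was found by Delabie, Koivisto, Le Ma\^{\i}tre and Tessera
\cite{DKLT}, and Correia \cite{Co1} showed that it is not attained. Jiao
\cite{Ji} found the exact threshold on the scale of iterated logarithms,
using $p$-adic adding machines as examples. He left open the case of
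general odometers, for equal ranks as well as for different ones. In the
topological category, Correia \cite{Co2} has combined integrability
conditions with strong orbit equivalence of $\Z$-actions.

Here $h$ is always a homeomorphism and respects every orbit. For a gauge
$\omega$ and $\theta>0$, put
\[
I_\theta(\omega)=\int_1^\infty\frac{\omega(t)}{t^{1+\theta}}\,dt.
\]
Our results are collected in the next theorem.

\begin{thm}
\label{main}
Let $\Z^d\subseteq H\subseteq\Q^d$ and
$\Z^{d'}\subseteq H'\subseteq\Q^{d'}$ be dense subgroups.
\begin{enumerate}
\item Let $d=d'$ and let $\omega$ be any gauge. The systems
$(Y_H,\psi_H)$ and $(Y_{H'},\psi_{H'})$ are $\omega$-orbit equivalent if
and only if $[[H:\Z^d]]=[[H':\Z^d]]$.
\item Let $d>d'$ and let $\omega$ be a concave gauge. The systems are
$\omega$-orbit equivalent if and only if $[[H:\Z^d]]=[[H':\Z^{d'}]]$ and
$I_{d'/d}(\omega)<\infty$.
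\item There is an orbit equivalence $h$ with $\alpha_h(\cdot,v)$
essentially bounded for each $v$ if and only if $d=d'$ and $AH=H'$ for
some $A$ in $GL_d(\Q)$ with $\det A=\pm1$.
\end{enumerate}
\end{thm}

No restriction is placed on the growth of $\omega$ in part 1. So the
rigidity in part 3 of Theorem \ref{known} holds for bounded cocycles and,
when $d\geq2$, fails for every gauge. For $d\geq2$ we even obtain
cocycles arbitrarily close to the identity cocycle (Theorem \ref{same}).
For different ranks, Theorem \ref{different} allows two gauges, neither
of which need be concave. It answers Question 1.8 of \cite{Ji} for every
pair of odometers with the same superindex.

The new content is the existence statement in parts 1 and 2. Part 3 is a
short deduction from Theorem \ref{known}. The obstruction in part 2 is a
volume growth argument of the kind used in \cite{DKLT}, \cite{Co1} and
\cite{Ji}, included for completeness.

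The construction has two stages. In Sections 4 and 5 we build a
homeomorphism which respects almost all orbits and has small cocycles.
Describing orbits by digits comes from the F{\o}lner tilings of
\cite{DKLT}, and going back and forth between finite factors was done
for $\Z$ in \cite{NP}. The additional ingredient is Lemma \ref{period},
which changes the period of a tiling of $\Z^d$ at arbitrarily small cost
when $d\geq2$. In Section 3 we show how to repair the exceptional orbits
without spoiling the estimates. This follows the plan of the absorption
theorems of \cite{GPS2} and \cite{Ma}, but we need a quantitative
version and give a full proof. The classification is completed in
Section 6.

\section{Codings of $\Z^d$-odometers}

A \emph{period} of $H$ is the dual lattice $K^*$ of a group
$\Z^d\subseteq K\subseteq H$ with $[K:\Z^d]$ finite. A \emph{scale} is a
sequence of periods $\Z^d=\Lambda_0\supseteq\Lambda_1\supseteq\cdots$
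such that every period contains one of them. We use the following facts
from Section 2 of \cite{GPS}. For any scale, $\cap_n\Lambda_n=\{0\}$,
the group $Y_H$ is the inverse limit of the groups $\Z^d/\Lambda_n$, and
$[[H:\Z^d]]$ is the set of divisors of the numbers $[\Z^d:\Lambda_n]$.
Conversely, a decreasing sequence of finite-index subgroups, starting at
$\Z^d$ and with trivial intersection, is a scale of the dense group
$\cup_n\Lambda_n^*$.

For $x,y$ in $Y_H$, put $\dist(x,y)=|v|$ if $y=x+v$ with $v$ in $\Z^d$,
and $\dist(x,y)=\infty$ if there is no such $v$. Since balls in $\Z^d$
are finite,
\begin{equation}
\label{dist}
\min\{|v|\mid v\equiv y-x \bmod \Lambda_n\}\ \nearrow\ \dist(x,y)
\quad\text{as }n\to\infty.
\end{equation}
Every gauge satisfies
\begin{equation}
\label{gauge}
\omega(s+t)\leq\omega(2s)+\omega(2t),\qquad
\omega(ct)\leq\omega(c^2)+\omega(t^2).
\end{equation}
By the first inequality and the cocycle identity, it is enough to check
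$\omega$-integrability for the vectors $e$ in $\Z^d$ with $|e|=1$. The
letter $e$ will always denote such a vector. For $F\subseteq\Z^d$, we
write $\partial F$ for the set of $x$ in $F$ with some $x+e$ outside $F$.

Let $\Omega=\prod_{n\geq1}A_n$, where each $A_n$ is a finite set with at
least two letters, and let $\nu$ be the product of the uniform measures.
Two points are $R_n$-equivalent if they agree after place $n$, and
$R=\cup_{n\geq0}R_n$. We write $R[Z]$ for the $R$-saturation of a set
$Z$. To \emph{telescope} is to group the coordinates into consecutive
finite blocks. This changes neither $\nu$ nor $R$, and does not affect
the next definition.

\begin{defn}
\label{coding}
A \emph{coding} of $Y_H$ is a homeomorphism $p:\Omega\to Y_H$ carrying
$\nu$ to $\mu$ such that
\begin{enumerate}
\item for each $n$, the function $\dist(p(a),p(b))$ is bounded on $R_n$;
\item there is a closed null set $W\subseteq\Omega$ such that, if
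$\dist(p(a),p(b))=1$, then $(a,b)\in R$ or $a,b\in W$.
\end{enumerate}
\end{defn}

\begin{lemma}
\label{digits}
Let $(\Lambda_n)$ be a scale of $H$ and let $c_n:A_n\to\Lambda_{n-1}$
enumerate a set of coset representatives of $\Lambda_n$ in
$\Lambda_{n-1}$. Put $F_n=c_1(A_1)+\cdots+c_n(A_n)$. If
$\#\partial F_n/\#F_n\to0$, then $p(a)=\sum_nc_n(a_n)$ is a coding of
$Y_H$.
\end{lemma}

\begin{proof}
The $n$th partial sum identifies $A_1\times\cdots\times A_n$ with
$\Z^d/\Lambda_n$. Hence $p$ is a homeomorphism carrying $\nu$ to $\mu$,
and the first condition is clear. Let $W$ be the set of $a$ whose $n$th
partial sum lies in $\partial F_n$ for every $n$. It is closed and null.
If $a\notin W$, then adding $e$ to $p(a)$ changes only finitely many
digits. This gives the second condition.
\end{proof}

\section{Absorption for codings}

Two codings with the same domain give a homeomorphism which respects
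almost every orbit. The aim of this section is to correct it.

\begin{thm}
\label{absorb}
Let $p:\Omega\to Y_H$ and $p':\Omega\to Y_{H'}$ be codings and let
$g=p'\circ p^{-1}$. For every gauge $\eta$ and $\varepsilon>0$, there is
an orbit equivalence $h:Y_H\to Y_{H'}$ with
\[
\int\eta(\dist(hx,gx))\,d\mu(x)+
\int\eta(\dist(h^{-1}y,g^{-1}y))\,d\mu'(y)<\varepsilon.
\]
\end{thm}

Let $Q$ and $Q'$ be the two orbit relations, pulled back to $\Omega$,
and let $W$ be the union of the two sets in Definition \ref{coding}. Any
two points of an orbit are joined by unit steps. So $Q$ is generated by
$R$ and the restriction $Q|W$, and likewise for $Q'$.

We will twice use the following remark. If $Z$ is closed and null, then
so is $R_n[Z]$. Therefore the proportion of words of
$A_{n+1}\times\cdots\times A_m$ which occur, in those places, in a point
of $Z$ tends to zero as $m\to\infty$.

\begin{lemma}
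\label{copies}
There are a closed null set $Z\supseteq W$ and a homeomorphism $\zeta$
of $Z$ which carries $Q|Z$ onto $Q'|Z$.
\end{lemma}

\begin{proof}
Put $Q_j=Q$ for odd $j\geq1$ and $Q_j=Q'$ for even $j$. By the main
theorem of \cite{GMPS}, every minimal $\Z^d$-action on the Cantor set is
orbit equivalent to an AF relation, that is, to tail equivalence on the
path space of a Bratteli diagram. Hence, for each $j$, there are
continuous maps $f_{j,m}$, $m\geq1$, from $\Omega$ to finite sets
$B_{j,m}$ which separate points, and such that $(a,b)\in Q_j$ exactly
when $f_{j,m}(a)=f_{j,m}(b)$ for all large $m$.

Telescope so that the points of $W$ use at most a quarter of the letters
of each $A_n$, and $\#A_n\geq4(1+\sum_{j<n}\#B_{j,n-j})$. Among the
unused letters of $A_n$, choose distinct ones called $*$ and $[j,s]$,
for $j<n$ and $s\in B_{j,n-j}$. Define $\iota_j:W\to\Omega$ by
\[
\iota_j(a)_n=*\quad(n\leq j),\qquad
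\iota_j(a)_n=[j,f_{j,n-j}(a)]\quad(n>j).
\]
This is a homeomorphism onto a set $W_j$, and it carries $Q_j|W$ onto
$R|W_j$. The sets $W_j$ converge to the point $z_*=(*,*,\ldots)$. No
$R$-class meets two of the sets $W,\{z_*\},W_1,W_2,\ldots$. Their union
$Z$ is closed, and it is null because it uses at most half of the
letters of each $A_n$.

Outside $R[W]$, the relations $Q$, $Q'$ and $R$ have the same classes.
So we may take for $\zeta$ the map which fixes $z_*$ and uses the
$\iota_j$ to shift the copies of $W$ as follows:
\[
\cdots\to W_4\to W_2\to W\to W_1\to W_3\to\cdots.\qedhere
\]
\end{proof}

The next lemma is a variant of Matui's splitting theorem \cite{Ma}. The
set $Z$ is not assumed to be \'etale.

\begin{lemma}
\label{split}
Let $Z\subseteq\Omega$ be closed and null. After telescoping, there is
an increasing sequence of equivalence relations $E_n\subseteq R_n$,
where membership in $E_n$ of a pair in $R_n$ depends only on the first
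$n+1$ letters, whose union $E$ has the following properties.
\begin{enumerate}
\item Each $R$-class which misses $Z$ is an $E$-class.
\item Each $E$-class in $R[Z]$ contains exactly one point of $Z$.
\item Every $E$-class is dense.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_n$ be the set of initial words of length $n$ of points of $Z$,
and let $U_n\subseteq A_n$ be the set of their last letters. Telescope
so that $\#(A_1\times\cdots\times A_{n-1})\,\#U_n\leq
\#(A_n\setminus U_n)$ for all $n$, and choose injections
$\ell_n:S_n\to A_n\setminus U_n$. Let $Z_n$ be the set of points whose
initial word of length $n+1$ is in $S_{n+1}$. These sets decrease to $Z$.

Order each $A_n$. Define $t_n(a)$ by the first of these rules which
applies.
\begin{enumerate}
\item[(i)] If $a_n=\ell_n(w)$ and $(w,a_{n+1},a_{n+2},\ldots)$ is in
$Z_n$, take this point.
\item[(ii)] If $R_n[a]$ meets $Z_n$, take the lexicographically first
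point of $R_j[a]\cap Z_n$, where $j\geq0$ is least such that this set is
non-empty.
\item[(iii)] Take the lexicographically first point of $R_n[a]$.
\end{enumerate}
Thus $t_n$ changes the first $n$ letters in a way that depends on the
first $n+1$, and it fixes the points of $Z_n$. Put
$r_n=t_n\circ\cdots\circ t_1$, with $r_0$ the identity, and
$E_n=\{(a,b)\mid r_n(a)=r_n(b)\}$. These relations increase and have the
stated form. Since $r_n$ fixes $Z$ pointwise, an $E$-class contains at
most one point of $Z$.

Let $T$ be an $R_k$-class and $n\geq k\geq1$. We claim that
\[
r_n(T)\subseteq T\cap Z_n\ \text{ if $T$ meets $Z_n$},\qquad
r_n\text{ is constant on }T\ \text{ otherwise}.
\]
We have $r_{k-1}(T)\subseteq T$, so the case $n=k$ follows from the
rules. Let $n>k$ and assume the claim for $n-1$. If $T$ misses
$Z_{n-1}$, there is nothing to prove. If not, $r_{n-1}(T)\subseteq T$,
and we examine $t_n$ on $T$. When $T$ meets $Z_n$, the common $n$th
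letter of the points of $T$ is in $U_n$. So rule (ii) applies, with
$j\leq k$, and $t_n(T)\subseteq T\cap Z_n$. When $T$ misses $Z_n$, the
same rule applies at all points of $T$ and gives the same result,
because $j>k$ in rule (ii). This proves the claim.

As $T$ is finite, $T\cap Z_n=T\cap Z$ for large $n$. So if $T$ misses
$Z$, it lies in one $E$-class. If $T$ meets $Z$, each of its points is
$E$-equivalent to a point of $Z$. Properties 1 and 2 follow.

It remains to see that $E[z]$ is dense for $z$ in $Z$. Let $w$ be the
initial word of $z$ of length $n$. By rule (i), $r_n$ sends every point
\[
(a_1,\ldots,a_{n-1},\ell_n(w),z_{n+1},z_{n+2},\ldots)
\]
to $z$. Hence $E[z]$ meets every cylinder of length $n-1$.
\end{proof}

The last lemma is a quantitative form of the extension lemma
\cite[Lemma 4.15]{GPS2}. At each step of the proof, we fix how far
points are moved before deciding how few are moved.

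\begin{lemma}
\label{extend}
Let $Z$ and $E$ be as in Lemma \ref{split}, let $\zeta$ be a
homeomorphism of $Z$ and let $\varepsilon_n>0$ for $n\geq0$. Then
$\zeta$ extends to a $\nu$-preserving homeomorphism $\kappa$ of $\Omega$
which carries $E$ onto $E$ and satisfies
\[
\nu\{a\mid(a,\kappa a)\notin R_n\}\leq\varepsilon_n
\quad\text{for all }n\geq0.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of homeomorphisms with graph in $E$ which, for
some $m$, permute the initial words of length $m$ and keep the other
letters. Its elements preserve $\nu$. By compactness, the graph of each
lies in some $E_n$.

For $m>n$, the relation $E_n$ is given by an equivalence relation on
words of length $m$. Let $\cT(n,m)$ consist of the cylinders of length
$m$ (\emph{floors}), grouped by this relation into \emph{towers},
together with the maps between floors of one tower which replace the
initial word (\emph{links}). A \emph{tower system} is the image of some
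$\cT(n,m)$ under an element of $\Gamma$, or the trivial system with the
single floor $\Omega$. One tower system \emph{refines} another if each
floor of the second is a union of floors of the first, and likewise for
the graphs of links. Any tower system is refined by $\cT(n,m)$ for all
large $n$ and all $m>n$.

Suppose that a closed set $K$ meets each $E$-class at most once. Then
\begin{equation}
\label{onefloor}
\text{for fixed $n$ and large $m$, no tower of $\cT(n,m)$ has two floors
meeting $K$.}
\end{equation}
Otherwise, a limit as $m\to\infty$ would give two $E_n$-equivalent
points of $K$ which differ in the first $n$ letters.

We construct $\kappa_j$ in $\Gamma$, tower systems $\cT_j$ and
$\cT'_j=\kappa_j\cT_j$, and integers $N_0<N_1<\cdots$ with the following
properties.
\begin{enumerate}
\item[(a)] For $z$ in $Z$, the points $\kappa_jz$ and $\zeta z$ are in
the same floor of $\cT'_j$.
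\item[(b)] No tower of $\cT'_j$ has two floors meeting $Z$.
\item[(c)] $\cT_{j+1}$ refines $\cT_j$, and each floor and link of
$\cT_j$ has the same image under $\kappa_{j+1}$ as under $\kappa_j$.
\item[(d)] The graph of $\kappa_{j+1}$ lies in $E_{N_j}$, and
$\kappa_{j+1}=\kappa_j$ off a set of measure at most
$2^{-j-1}\min_{n\leq N_j}\varepsilon_n$.
\end{enumerate}
Start with the identity and the trivial system. By (a), a floor of
$\cT_j$ meets $Z$ exactly when its image under $\kappa_j$ does. So the
conditions are unchanged if we invert $\zeta$ and all $\kappa_j$ and
exchange $\cT_j$ with $\cT'_j$. We describe the step for even $j$, and
use this symmetry for odd $j$.

Take $\cT'_{j+1}=\cT(n,m)$, with $n>j$, refining $\cT'_j$ and satisfying
(b). This is possible by (\ref{onefloor}). The set $K=\kappa_j(Z)$ is
closed and null, and meets each $E$-class at most once. Define the
\emph{target} of $\kappa_jz$ to be the floor of $\cT'_{j+1}$ containing
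$\zeta z$. It is a locally constant function on $K$.

Choose $N=N_j\geq n$, larger than the earlier $N_i$, so that $E_N$
contains the graph of $\kappa_j$ and every $E_N$-class meets every floor
of $\cT'_{j+1}$. The latter is possible by compactness and the density
of $E$-classes. Now take $M>\max(m,N)$ so large that each tower of
$\cT(N,M)$ has at most one floor meeting $K$, and that the points of $K$
in this floor have a common target. The same tower has a floor contained
in the target. Let $\tau$ exchange these two floors by their link, in
every tower meeting $K$, and fix all other points.

By (a), $\tau$ preserves each floor of $\cT'_j$ and is supported on
those which meet $Z$. By (b), each tower of $\cT'_j$ has at most one
such floor. Copy $\tau$ from this floor to the other floors of the tower
by means of the links, and call the result $\sigma$. Then $\sigma$ is in
$\Gamma$, has graph in $E_N$, preserves the floors of $\cT'_j$, commutes
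with its links, and sends each point of $K$ into its target.

Put $\kappa_{j+1}=\sigma\kappa_j$ and
$\cT_{j+1}=\kappa_{j+1}^{-1}\cT'_{j+1}$. Then (a), (b) and (c) hold. The
measure of the support of $\sigma$ is at most twice the number of floors
of $\cT'_j$ times the total measure of the cylinders of length $M$
meeting $K$. This tends to zero as $M\to\infty$, with $N$ fixed. So we
can also arrange (d).

In both sequences of tower systems, the diameters of the floors tend to
zero and the graphs of the links exhaust $E$. By (c), $\kappa_j$ and
$\kappa_j^{-1}$ converge uniformly to mutually inverse homeomorphisms,
and the limit $\kappa$ acts on the floors and links of $\cT_j$ as
$\kappa_j$ does. So $\kappa$ preserves $\nu$ and carries $E$ onto $E$.
It extends $\zeta$ by (a). Given $n$, let $j$ be least with $N_j>n$. By
(d), the graph of $\kappa_j$ is in $R_n$, and $\kappa=\kappa_j$ off a
set of measure at most $\varepsilon_n$.
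\end{proof}

\begin{proof}[Proof of Theorem \ref{absorb}]
Take $Z$ and $\zeta$ from Lemma \ref{copies}, and then $E$ from Lemma
\ref{split}. Since $W\subseteq Z$, the set $R[Z]$ is $Q$-saturated and
the $Q$-classes outside it are $E$-classes. Each point of $R[Z]$ is
$E$-equivalent to a point of $Z$. Hence $Q$ is generated by $E$ and
$Q|Z$. In the same way, $Q'$ is generated by $E$ and $Q'|Z$. Any
$\kappa$ given by Lemma \ref{extend} therefore carries $Q$ onto $Q'$,
and $h=p'\kappa p^{-1}$ is an orbit equivalence.

Let $L_n$ bound both $\dist(pa,pb)$ and $\dist(p'a,p'b)$ on $R_n$. The
two integrals to be estimated are those of $\eta(\dist(p'\kappa a,p'a))$
and $\eta(\dist(pa,p\kappa a))$ with respect to $\nu$. If
$\varepsilon_n\to0$, each is at most
$\sum_{n\geq1}\eta(L_n)\varepsilon_{n-1}$. This can be made as small as
we wish.
\end{proof}

\section{Odometers of the same rank}

In this section $d=d'\geq2$. An object on $\Z^d$ is \emph{periodic} if
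it is invariant under a finite-index subgroup. For a permutation, this
means that it commutes with the translations by that subgroup. A
periodic function $f$ has a mean $\langle f\rangle$, and a periodic set
has a density. Periodic permutations preserve both, and move points a
bounded distance. For a periodic permutation $\sigma$ and a gauge
$\eta$, put
\begin{gather*}
D_\sigma(x)=\max_{|e|=1}|\sigma(x+e)-\sigma(x)-e|,\\
\cost_\eta(\sigma)=\langle\eta\circ D_\sigma\rangle+
\langle\eta\circ D_{\sigma^{-1}}\rangle.
\end{gather*}

We first imitate a translation, modulo $m$, by a permutation with finite
cycles. Such a permutation can be confined to a region.

\begin{lemma}
\label{belt}
Let $0\neq v\in\Z^d$, $m\geq2$ and $r\geq1$. There is a constant $C$
such that, for all integers $T\geq1$ and $M\geq C$, there are a periodic
partition of $\Z^d$ into sets of diameter at most $C(M+T)$, called
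\emph{belts}, and a periodic permutation $\tau_v$ preserving each belt,
with the following properties.
\begin{enumerate}
\item $|\tau_vx-x|\leq CT$ everywhere, and $|\tau_vx-x|\leq C$ off a
periodic set of density at most $C/M$.
\item For $x$ off a periodic set of density at most $C/T+C/M$, the map
$\tau_v$ agrees on the ball of radius $r$ about $x$ with the translation
by a vector in $v+m\Z^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a change of basis, $v=(k,0,\ldots,0)$ with $k\geq1$. The belts are
the translates of the rectangle $[0,M)\times[0,mT)\times\{0\}^{d-2}$ by
$M\Z\times mT\Z\times\Z^{d-2}$. In this rectangle, move the lower
$(m-1)T$ rows by $v$ and the upper $T$ rows by $(1-m)v$. At the right
end, $k(m-1)T$ points of the lower rows would leave the rectangle, and
the same number of places are vacated in the upper rows. Send these
points to these places. Do the same at the left end, with the roles of
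the rows exchanged, and repeat the pattern in every belt. Property 1 is
clear. Property 2 fails only within bounded distance of the ends of the
rectangles, or of the heights at which the direction of motion changes.
\end{proof}

A \emph{labelled tiling} with label set $A$ is a partition of $\Z^d$
into finite sets, the tiles, together with a map $\Z^d\to A$ which is
bijective on each tile. Tiles need not be connected or congruent.

\begin{lemma}
\label{period}
Let $\cK$ be a periodic labelled tiling of $\Z^d$ with $q$ labels, let
$\eta$ be a gauge and let $\varepsilon>0$. There is $\rho$ with the
following property. If $\Lambda\subseteq\Z^d$ has finite index divisible
by $q$ and has no non-zero vector shorter than $\rho$, then there are
\begin{enumerate}
\item a $\Lambda$-invariant labelled tiling $\cK^+$ with the same label
set;
\item a fundamental domain $F$ for $\Lambda$, which is a union of tiles
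of $\cK^+$, with $\#\partial F<\varepsilon\,\#F$;
\item a periodic permutation $\sigma$, carrying tiles of $\cK^+$ onto
tiles of $\cK$ and preserving labels, with
$\cost_\eta(\sigma)<\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Constants called $C$ depend only on $\cK$. Fix $m\geq2$ such that $\cK$
is $m\Z^d$-invariant. Let $V\subseteq\R^d$ be the closed Euclidean
Voronoi cell of $\Lambda$ at the origin, and let $\Sigma$ be the union
of the boundaries of the cells $V+\lambda$, $\lambda\in\Lambda$. Since
$d\geq2$, each of these boundaries is connected, and so $\Sigma$ is
connected.

Let $\delta(t)$ be the density of the integer points within distance $t$
of $\Sigma$. The convex set $V$ contains a ball about the origin of
radius $\rho/C$. Hence $(1-Ct/\rho)V$ is at distance at least $t$ from
$\Sigma$ when $Ct<\rho$. Comparing volumes gives
$\delta(t)\leq C(t+1)/\rho$.

\emph{The new tiling.} For each tile $K$ of $\cK$ which lies in $V$ at
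distance more than $d$ from $\Sigma$, put all the $K+\lambda$,
$\lambda\in\Lambda$, into $\cK^+$ with the translated labels. Call these
tiles \emph{regular}. The remaining set $J$ is $\Lambda$-invariant, lies
within distance $C$ of $\Sigma$, and contains all integer points within
distance $d$ of $\Sigma$. Since $\Sigma$ is connected, joining the
points of $J$ at distance at most a suitable $C$ gives a connected
graph.

The number of vertices of the quotient graph $J/\Lambda$ is divisible by
$q$. The vertices of a finite connected graph can be listed so that
consecutive ones are at graph distance at most three \cite{Se}. Cut such
a list into groups of $q$. Lift each group to a subset of $J$ of
diameter at most $3Cq$, label it arbitrarily, and add its
$\Lambda$-translates to $\cK^+$. All tiles of $\cK$ and $\cK^+$ now have
diameter at most a constant $r$ which depends only on $\cK$.

From each $\Lambda$-orbit of tiles choose one which meets $V$, and let
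$F$ be their union. A point of $\partial F$ is within $r+1$ of two
different cells, and so within $r+1$ of $\Sigma$. Thus
$\#\partial F/\#F\leq\delta(r+1)$, which is less than $\varepsilon$ for
large $\rho$.

\emph{An approximate matching.} Fix non-zero representatives $v$ of the
cosets of $m\Z^d$. Apply Lemma \ref{belt} to each, with radius $r+1$ and
with $T,M$ to be chosen. For $\lambda$ in $\Lambda$, take the
representative $v\equiv-\lambda$, and let $\tau=\tau_v$ on those belts
of $\tau_v$ which lie in the interior of $V+\lambda$. Let $\tau$ be the
identity elsewhere. This is a periodic permutation. It satisfies
property 1 of Lemma \ref{belt}, because only $m^d$ vectors $v$ are used.

Call $x$ \emph{good} if it satisfies property 2 for all these $v$ and
its distance from $\Sigma$ is more than $C(M+T)$, for a sufficiently
large $C$. The other points have density at most
\[
\beta=C/T+C/M+C(M+T)/\rho.
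\]
Let $x$ be good and in $V+\lambda$. The tiles of $\cK^+$ containing $x$
and its neighbours are regular. On all of them $\tau$ is the translation
by one vector $w$, with $\lambda+w\in m\Z^d$. So $\tau$ carries each of
them onto a tile of $\cK$ and preserves its labels.

\emph{An exact matching.} Form a bipartite multigraph whose vertices are
the tiles of $\cK^+$ and of $\cK$. For each $x$ in $\Z^d$, put an edge
from the tile of $\cK^+$ containing $x$ to the tile of $\cK$ containing
$\tau x$. A finite-index subgroup preserves all the data and acts freely
on the vertices, with a finite $q$-regular bipartite quotient. By
K\"onig's theorem, such a multigraph has a perfect matching. Lift it,
and let $\sigma$ send each tile of $\cK^+$ to its partner, preserving
labels. Then $\sigma$ is periodic.

For each $x$, there is $x'$ with $|x-x'|\leq r$ and
$|\sigma x-\tau x'|\leq r$. So $\sigma$, and with it $\sigma^{-1}$,
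satisfies property 1 of Lemma \ref{belt}. It follows that $D_\sigma$ and
$D_{\sigma^{-1}}$ are at most $CT$ everywhere, and at most $C$ off a set
of density $C/M$. If $\tau$ carries a tile onto a tile, these two must
be partners. Hence $\sigma=\tau$ at a good point $x$ and its neighbours,
and $D_\sigma(x)=D_{\sigma^{-1}}(\sigma x)=0$. Therefore
\[
\cost_\eta(\sigma)\leq2\eta(C)\,\beta+2\eta(CT)\,C/M.
\]
We make this less than $\varepsilon$ by choosing first $T$, then $M$,
and then $\rho$.
\end{proof}

We apply this lemma alternately to periods of $H$ and of $H'$. For a map
$g$ between $\Z^d$-odometers, we write
$D_g(x)=\max_e\dist(g(x+e),g(x)+e)$.

\begin{prop}
\label{backforth}
Suppose that $[[H:\Z^d]]=[[H':\Z^d]]$. For every gauge $\omega$ and
$\varepsilon>0$, there are codings $p$ of $Y_H$ and $p'$ of $Y_{H'}$,
with the same domain, such that $g=p'p^{-1}$ satisfies
\[
\int\omega\circ D_g\,d\mu\leq\varepsilon,\qquad
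\int\omega\circ D_{g^{-1}}\,d\mu'\leq\varepsilon.
\]
\end{prop}

\begin{proof}
We construct a scale $\Lambda_{-1},\Lambda_1,\Lambda_3,\ldots$ of $H$
and a scale $\Lambda_0,\Lambda_2,\ldots$ of $H'$ whose indices $N_n$
satisfy $N_{n-1}\mid N_n$. With them we construct sets $A_n$ of size
$N_n/N_{n-1}$ and, for $n\geq1$, enumerations
$c_n:A_{n-1}\times A_n\to\Lambda_{n-2}$ of coset representatives of
$\Lambda_n$ in $\Lambda_{n-2}$. The set $A_0$ has one element $a_0$. Put
\[
u_{-1}=u_0=0,\qquad u_n(a)=u_{n-2}(a)+c_n(a_{n-1},a_n).
\]
Then $u_n$ is a bijection from $A_1\times\cdots\times A_n$ onto a
fundamental domain $F_n$ for $\Lambda_n$. We require
$\#\partial F_n/\#F_n\leq1/n$ for $n\geq1$. Finally, we construct
bijections $b_n:A_n\times\Lambda_n\to\Lambda_{n-1}$ such that the
permutation $\Phi_n$ of $\Z^d$ given by
\begin{equation}
\label{Phi}
\Phi_n(u_n(a)+\lambda)=u_{n-1}(a)+b_n(a_n,\lambda),
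\qquad\lambda\in\Lambda_n,
\end{equation}
is periodic and has $\cost_\omega(\Phi_n)<\varepsilon$. We start with
$\Phi_0$ the identity.

Suppose that stage $n$ is complete, and put $L=\Lambda_{n-1}$. The sets
$K_\lambda=b_n(A_n\times\{\lambda\})$, $\lambda\in\Lambda_n$, form a
tiling $\cK$ of $L$ labelled by $A_n$. It is periodic because $\Phi_n$
is. Identify $L$ with $\Z^d$ by a choice of basis, and apply Lemma
\ref{period} with a gauge $\eta$ and a tolerance $\varepsilon'$ to be
specified.

As the superindices agree, every sufficiently small period of $H$ or of
$H'$ has index a proper multiple of $N_n$. Take such a period
$\Lambda_{n+1}\subseteq L$ of the appropriate group, with no non-zero
vector shorter than $\rho$, and contained in the $n$th term of a fixed
scale of that group. Its index in $L$ is divisible by $\#A_n$. The lemma
provides $\cK^+$, $F\subseteq L$ and $\sigma$.

Let $A_{n+1}$ be the set of tiles of $\cK^+$ in $F$. Let
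$c_{n+1}(a_n,a_{n+1})$ be the point of the tile $a_{n+1}$ with label
$a_n$. Put $b_{n+1}(a_{n+1},\lambda')=\lambda$ when
$\sigma(a_{n+1}+\lambda')=K_\lambda$. Write each $x$ in $\Z^d$ as
$f+l(x)$ with $f\in F_{n-1}$ and $l(x)\in L$, and put
$\tilde\sigma(x)=f+\sigma(l(x))$. With $\lambda,\lambda'$ as above,
\[
\tilde\sigma(u_{n+1}(a)+\lambda')=u_{n-1}(a)+b_n(a_n,\lambda)
=\Phi_n(u_n(a)+\lambda).
\]
Thus $\Phi_{n+1}=\Phi_n^{-1}\tilde\sigma$, which is periodic.

In the following estimates, $C$ and $r$ depend only on stage $n$ and the
basis of $L$. Recall that $\Phi_n$ moves points a bounded distance.
Consider the ball in $L$ of a sufficiently large radius $r$ about
$l(x)$. If $D_\sigma$ vanishes on it, then $\tilde\sigma$ is a single
translation on $x$ and its neighbours, and
$D_{\Phi_{n+1}}(x)=D_{\Phi_n^{-1}}(\tilde\sigma x)$. Otherwise the
maximum of $D_\sigma$ on the ball is at least one, and
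$D_{\Phi_{n+1}}(x)$ is at most $C$ times this maximum. Similarly,
$D_{\Phi_{n+1}^{-1}}(x)$ either equals $D_{\Phi_n}(x)$, or is at most
$C$ times the maximum of $D_{\sigma^{-1}}$ on the ball of radius $r$
about $l(\Phi_nx)$. Taking $\eta(t)=\omega(Ct)$ and averaging, we obtain
\[
\cost_\omega(\Phi_{n+1})\leq
\cost_\omega(\Phi_n)+(2r+1)^d\cost_\eta(\sigma).
\]
Also $F_{n+1}=F_{n-1}+F$, and $l(x)$ is within distance $C$ of
$\partial F$ whenever $x\in\partial F_{n+1}$. So a sufficiently small
$\varepsilon'$ completes stage $n+1$.

Let $\Omega=\prod_{n\geq1}A_n$. By Lemma \ref{digits}, applied to two
telescopings of $\Omega$, the maps
\[
p(a)=\sum_{n\text{ odd}}c_n(a_{n-1},a_n),\qquad
p'(a)=\sum_{n\text{ even}}c_n(a_{n-1},a_n)
\]
are codings of $Y_H$ and $Y_{H'}$.

Let $n$ be odd, let $x\in Y_H$, and let $\tilde x\in\Z^d$ be any vector
congruent to $x$ modulo $\Lambda_n$. By (\ref{Phi}),
$g(x)\equiv\Phi_n(\tilde x)$ modulo $\Lambda_{n-1}$. Let $D^{(n)}(x)$ be
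the maximum over $e$ of the least length of a vector congruent to
$g(x+e)-g(x)-e$ modulo $\Lambda_{n-1}$. This depends only on $x$ modulo
$\Lambda_n$, and $D^{(n)}(x)\leq D_{\Phi_n}(\tilde x)$ for every choice
of $\tilde x$. Hence
$\int\omega\circ D^{(n)}d\mu\leq\cost_\omega(\Phi_n)<\varepsilon$.

By (\ref{dist}), the integers $D^{(n)}(x)$ increase to $D_g(x)$. This is
finite almost everywhere, by Definition \ref{coding}. Monotone
convergence gives the first estimate. The second follows in the same way
from even $n$.
\end{proof}

\begin{thm}
\label{same}
Let $d\geq2$ and $[[H:\Z^d]]=[[H':\Z^d]]$. For every gauge $\omega$ and
$\varepsilon>0$, there is an orbit equivalence $h:Y_H\to Y_{H'}$ such
that, whenever $|e|=1$,
\[
\int\omega(|\alpha_h(x,e)-e|)\,d\mu(x)<\varepsilon,\qquad
\int\omega(|\alpha_{h^{-1}}(y,e)-e|)\,d\mu'(y)<\varepsilon.
\]
\end{thm}

\begin{proof}
Take $g$ from Proposition \ref{backforth} for the gauge $\omega(2t)$,
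and then $h$ from Theorem \ref{absorb} for the gauge $\omega(4t)$. Put
$f(x)=\dist(hx,gx)$. Then $|\alpha_h(x,e)-e|\leq D_g(x)+f(x)+f(x+e)$,
and so
\[
\omega(|\alpha_h(x,e)-e|)\leq
\omega(2D_g(x))+\omega(4f(x))+\omega(4f(x+e)).
\]
The integral of the right side can be made as small as we wish. The same
applies to $h^{-1}$.
\end{proof}

\begin{cor}
\label{anygauge}
For every $d\geq1$, two free $\Z^d$-odometers with the same superindex
are $\omega$-orbit equivalent for every gauge $\omega$.
\end{cor}

\begin{proof}
For $d=1$, the superindex determines $H$. For $d\geq2$, apply Theorem
\ref{same} to the gauge $\omega(t^2)$ and use (\ref{gauge}).
\end{proof}

\section{Odometers of different ranks}

We now allow arbitrary $d$ and $d'$. For each superindex we construct
one convenient pair of odometers, and Corollary \ref{anygauge} then
gives all the others. A superindex may involve arbitrarily large primes,
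so we need good digit sets of every large size.

\begin{lemma}
\label{curve}
For each $d\geq1$ there are constants $C,r,q_0\geq1$ with the following
property. For each integer $q\geq q_0$, there are an integer
$d\times d$ matrix $M$ with
\[
|\det M|=q,\qquad\|M\|\leq Cq^{1/d},\qquad\|M^{-1}\|\leq Cq^{-1/d},
\]
and coset representatives $c(0),\ldots,c(q-1)$ of $M\Z^d$ in $\Z^d$,
such that the following hold.
\begin{enumerate}
\item $|c(i)-c(j)|\leq C|i-j|^{1/d}$ for all $i,j$.
\item Let $z\in\Z^d$ with $|z|\leq r$, and for each $i$ write
$c(i)+z=c(j)+Mz'$. Then $|z'|\leq r$. For $1\leq t\leq q$, the
proportion of $i$ for which $z'\neq0$ or $|i-j|\geq t$ is at most
$Ct^{-1/d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=\lfloor q^{1/d}\rfloor$ and write $q=\sum_{i=1}^dw_im^{i-1}$ with
integers $w_i$, where $0\leq w_i<m$ for $i<d$. Let $e_1,\ldots,e_d$ be
the standard basis, and let the columns of $M$ be $me_i-e_{i+1}$, for
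$i<d$, and $(w_1,\ldots,w_d)$. They generate the kernel of the
surjection $x\mapsto\sum_ix_im^{i-1}$ from $\Z^d$ to $\Z/q\Z$, so
$|\det M|=q$. The entries are $O(q^{1/d})$, and Cramer's rule bounds
$M^{-1}$.

Let $\xi:[0,1]\to[0,1]^d$ be the Hilbert curve (the identity if $d=1$).
It preserves Lebesgue measure and is H\"older of exponent $1/d$. For
each $k$, it maps the closed dyadic intervals of length $2^{-dk}$ onto
the closed dyadic cubes of side $2^{-k}$, one interval to each cube. Put
$\gamma(s)=M\xi(s/q)$ for $0\leq s\leq q$. Then $\gamma$ carries
Lebesgue measure to Lebesgue measure on $M[0,1]^d$, and
$|\gamma(s)-\gamma(s')|\leq C|s-s'|^{1/d}$.

For $0\leq i<q$ and $x$ in $\Z^d/M\Z^d$, consider the measure of the set
of $s$ in $[i,i+1]$ with $\gamma(s)\in x+[0,1)^d+M\Z^d$. These numbers
form a doubly stochastic matrix, which has a positive diagonal by
Birkhoff's theorem. So there are coset representatives with
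$|c(i)-\gamma(i)|\leq C$. This gives part 1.

In part 2, $|z'|\leq\|M^{-1}\|(Cq^{1/d}+r)\leq C^2+Crq^{-1/d}$. This is
at most $r$ if we fix $r=C^2+1$ and take $q_0$ large. From now on, $C$
may also depend on $r$.

Let $k$ be least with $q2^{-dk}<t$, so that $2^k\leq2(q/t)^{1/d}$. Call
the images under $M$ of the dyadic cubes of side $2^{-k}$ in $[0,1]^d$
cells. The point $\gamma(j)+Mz'$ is within distance $C$ of $\gamma(i)$.
If $\gamma(i)$ is farther than this from the boundary of its cell, both
points are interior to that cell. Then $z'=0$ and
$|i-j|\leq q2^{-dk}<t$. For every other $i$, the set $\gamma([i,i+1])$
lies within distance $C$ of the boundaries of the cells. That region has
volume at most $Cq\,2^kq^{-1/d}\leq2Cq\,t^{-1/d}$, which bounds the
number of such $i$.
\end{proof}

\begin{prop}
\label{model}
Let $S$ be the superindex of a dense group, and let $\omega,\omega'$ be
gauges with $I_{d'/d}(\omega)$ and $I_{d/d'}(\omega')$ finite. There are
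a free $\Z^d$-odometer and a free $\Z^{d'}$-odometer, both of superindex
$S$, which are $(\omega,\omega')$-orbit equivalent.
\end{prop}

\begin{proof}
Choose $1=N_0\mid N_1\mid\cdots$ in $S$ such that each element of $S$
divides some $N_n$. The sequence may grow as quickly as we like. Apply
Lemma \ref{curve} to $q_n=N_n/N_{n-1}$, obtaining $M_n,c_n$ in rank $d$
and $M'_n,c'_n$ in rank $d'$. Put $A_n=\{0,\ldots,q_n-1\}$,
$B_n=M_1\cdots M_n$ and $B'_n=M'_1\cdots M'_n$. Constants $C\geq1$
depend only on $d$ and $d'$.

We have $\|B_n^{-1}\|\leq C^nN_n^{-1/d}$, which tends to zero if $N_n$
grows quickly. So $(B_n\Z^d)$ is a scale of a dense group with
superindex $S$, and the same holds for $(B'_n\Z^{d'})$. Define maps to
the two odometers by
\[
p(a)=\sum_nB_{n-1}c_n(a_n),\qquad p'(a)=\sum_nB'_{n-1}c'_n(a_n).
\]
The digits of the point $b$ with $p(b)=p(a)+e$ are found by carrying:
\[
z_0=e,\qquad c_n(a_n)+z_{n-1}=c_n(b_n)+M_nz_n.
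\]
The carry $z_n$ depends only on $a_1,\ldots,a_n$ and has length at most
$r$. Once it is zero it stays zero, and the later digits are unchanged.
By part 2 of Lemma \ref{curve} and the independence of the digits,
$\nu(z_n\neq0)\leq C^nN_n^{-1/d}$. This tends to zero, so Lemma
\ref{digits} shows that $p$ is a coding. Likewise, so is $p'$.

For almost every $a$, there are $n\geq1$ and $k\geq0$ with
\[
z_{n-1}\neq0,\qquad z_n=0,\qquad2^k\leq|a_n-b_n|<2^{k+1}.
\]
Put $s=2^kN_{n-1}$. By part 2 of Lemma \ref{curve}, this event has
measure at most $C^ns^{-1/d}$. By part 1 and the bound
$\|B'_j\|\leq C^jN_j^{1/d'}$, we have $\dist(p'a,p'b)\leq C^ns^{1/d'}$
on it.

A non-decreasing function $f\geq0$ satisfies
$s^{-1/d}f(s)\leq4\int_s^{2s}f(u)u^{-1-1/d}du$. Summing over $k$ and
$n$, and writing $\theta=d'/d$, we find for each $c\geq1$
\begin{align*}
\int\omega(c\dist(p'a,p'b))\,d\nu(a)
&\leq\sum_n4C^n\int_{N_{n-1}}^\infty
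\frac{\omega(cC^nu^{1/d'})}{u^{1+1/d}}\,du\\
&\leq4d'c^\theta\sum_nC^{n(1+\theta)}
\int_{N_{n-1}^{1/d'}}^\infty\frac{\omega(t)}{t^{1+\theta}}\,dt.
\end{align*}
Since $I_\theta(\omega)$ is finite, the last series converges if $N_n$
grows quickly enough. The same argument applies with the two odometers
exchanged. Now apply Theorem \ref{absorb} with
$\eta(t)=\omega(t^2)+\omega'(t^2)$. By the triangle inequality and
(\ref{gauge}), the resulting $h$ is $\omega$-integrable and $h^{-1}$ is
$\omega'$-integrable.
\end{proof}

Integrability for a given gauge does not automatically pass to
compositions. It does when one of the two factors is sufficiently
integrable.

\begin{lemma}
\label{compose}
Let $h:Y_H\to Y_{H'}$ be an $\omega$-integrable orbit equivalence. There
is a gauge $\eta$ such that $h\circ g$ and $g\circ h$ are
$\omega$-integrable for every $\eta$-integrable orbit equivalence $g$ of
odometers for which the composition is defined.
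\end{lemma}

\begin{proof}
For $n\geq1$, choose $\delta_n>0$ so that
$\int_B\omega(n|\alpha_h(y,v)|)\,d\mu(y)\leq2^{-n}$ whenever $|v|=n$ and
$\mu(B)\leq\delta_n$. Require $\eta(n)\geq n/\delta_n$, and put
$B_v=g\{x\mid\alpha_g(x,e)=v\}$. By Markov's inequality,
$\mu(B_v)\leq\delta_{|v|}$ for all but finitely many $v$. The integral
of $\omega(c|\alpha_{hg}(\cdot,e)|)$ is
\[
\sum_v\int_{B_v}\omega(c|\alpha_h(y,v)|)\,d\mu(y).
\]
Each term is finite, and all but finitely many are at most $2^{-|v|}$.

For the other composition, put $w(x)=\max_e|\alpha_h(x,e)|$. Choose
integers $0=n_1<n_2<\cdots$ with
$\int_{w\geq n_j}\omega(j^2w)\,d\mu\leq2^{-j}$ for $j\geq2$. Let
$s(x)=j$ when $n_j\leq w(x)<n_{j+1}$. Then $\omega(s^2w)$ is integrable.
Hence so is $\omega(csw)\leq\omega(c^2w)+\omega(s^2w)$, for every $c$.

Put $f(y)=\max_e|\alpha_g(y,e)|$ and $m(x)=\max_{|v|\leq w(x)}f(hx+v)$.
The cocycle identity gives $|\alpha_{gh}(x,e)|\leq m(x)w(x)$. We have
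just dealt with the set where $m\leq s$. Where $m>s$, we have $w<n_m$.
So there is $v$ such that $y=hx+v$ satisfies
\[
|v|\leq n_{f(y)},\qquad
\omega(c\,m(x)w(x))\leq\omega(c\,f(y)n_{f(y)}).
\]
Summing over $v$ and using the invariance of $\mu'$, we see that the
integral of $\omega(cmw)$ over this set is at most
$\int(2n_f+1)^{d'}\omega(cfn_f)\,d\mu'$. This is finite if we also
require $\eta(j)\geq(2n_j+1)^{d'}\omega(j^2n_j)$.
\end{proof}

\begin{thm}
\label{different}
Suppose that $[[H:\Z^d]]=[[H':\Z^{d'}]]$, and let $\omega,\omega'$ be
gauges with $I_{d'/d}(\omega)$ and $I_{d/d'}(\omega')$ finite. Then
$(Y_H,\psi_H)$ and $(Y_{H'},\psi_{H'})$ are $(\omega,\omega')$-orbit
equivalent.
\end{thm}

\begin{proof}
Let $h_0:Y_{H_0}\to Y_{H'_0}$ be given by Proposition \ref{model} for
the common superindex. Apply Lemma \ref{compose} to $h_0$ and to
$h_0^{-1}$, and let $\eta$ be the sum of the two gauges obtained.
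Corollary \ref{anygauge} gives an orbit equivalence $g_1:Y_H\to Y_{H_0}$
with $g_1$ and $g_1^{-1}$ both $\eta$-integrable. Then $h_1=h_0g_1$ is
$\omega$-integrable and its inverse is $\omega'$-integrable. Repeat the
argument with $h_1$ to choose $g_2:Y_{H'_0}\to Y_{H'}$, and take
$g_2h_1$.
\end{proof}

\section{Classification of $\Z^d$-odometers}

It remains to see that the hypotheses of Theorem \ref{main} are
necessary. In the first proof below, the idea of comparing $\omega$ with
a sum of truncations is taken from \cite{Ji}.

\begin{prop}
\label{obstruct}
Let $d>d'$ and let $\omega$ be a concave gauge. If there is an
$\omega$-integrable orbit equivalence $h:Y_H\to Y_{H'}$, then
$I_{d'/d}(\omega)<\infty$.
\end{prop}

\begin{proof}
Put $\theta=d'/d$ and $f(x)=\max_e|\alpha_h(x,e)|$. For $n\geq1$, let
$k$ be least with $k^d\geq2(3n)^{d'}$. The map $\alpha_h(x,\cdot)$ is
injective, so $|\alpha_h(x,v)|\geq n$ for at least half of the $v$ in
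$\{0,\ldots,k-1\}^d$. Averaging over these $k^d$ vectors and using the
cocycle identity gives $n/2\leq dk\int\min(f,n)\,d\mu$. Thus
\begin{equation}
\label{lower}
\int\min(f,n)\,d\mu\geq c\,n^{1-\theta}
\end{equation}
with $c>0$ independent of $n$. In particular, $f$ is not integrable.

The increments $\Delta_n=\omega(n)-\omega(n-1)$ decrease to a limit
$\Delta\geq0$. With $a_n=\Delta_n-\Delta_{n+1}\geq0$, we have
\[
\omega(s)=\Delta\,s+\sum_{n\geq1}a_n\min(s,n)
\]
for integers $s\geq0$. As $\omega\circ f$ is integrable, $\Delta=0$, and
(\ref{lower}) gives $\sum_na_nn^{1-\theta}<\infty$. Since $0<\theta<1$,
we have $\sum_{s\geq1}\min(s,n)s^{-1-\theta}=O(n^{1-\theta})$. Hence
$\sum_s\omega(s)s^{-1-\theta}$ converges, and so does
$I_\theta(\omega)$.
\end{proof}

\begin{prop}
\label{bounded}
Let $h:Y_H\to Y_{H'}$ be an orbit equivalence such that each
$\alpha_h(\cdot,v)$ is essentially bounded. Then $h$ is a continuous
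orbit equivalence.
\end{prop}

\begin{proof}
The level sets $\{x\mid h(x+v)=h(x)+w\}$ of $\alpha_h(\cdot,v)$ are
closed and disjoint. If this function is bounded on a dense set, then
finitely many of them cover $Y_H$, and it is continuous. This applies
here, because $\mu$ has full support.

So there is a period $\Lambda$ such that $\alpha_h(x,v)$ depends on $x$
only modulo $\Lambda$, first for $|v|=1$ and then for all $v$. The map
$A\lambda=\alpha_h(0,\lambda)$ is a homomorphism on $\Lambda$, and
$\alpha_h(0,\lambda+v)=A\lambda+\alpha_h(0,v)$. As $\alpha_h(0,\cdot)$
is a bijection from $\Z^d$ to $\Z^{d'}$, the map $A$ is injective and
its image has finite index. It therefore extends to an invertible linear
map, from which $\alpha_h(0,\cdot)$ differs by a bounded amount.

It follows that the inverse of $\alpha_h(0,\cdot)$ is Lipschitz. In
other words, each $\alpha_{h^{-1}}(\cdot,w)$ is bounded on the orbit of
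$h(0)$. That orbit is dense, so $\alpha_{h^{-1}}$ is continuous by the
first paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Equality of the superindices is necessary by part 4 of Theorem
\ref{known}. Part 1 now follows from Corollary \ref{anygauge}. When
$d>d'$ we have $I_{d/d'}(\omega)\leq I_{d'/d}(\omega)$, so part 2
follows from Theorem \ref{different} and Proposition \ref{obstruct}.
Part 3 follows from Proposition \ref{bounded} and part 3 of Theorem
\ref{known}.
\end{proof}

\begin{cor}
Let $d\geq d'$ and $0<p\leq\infty$. There is an orbit equivalence
between $(Y_H,\psi_H)$ and $(Y_{H'},\psi_{H'})$ with both cocycles in
$L^p$ exactly in the following cases:
\begin{enumerate}
\item $d>d'$, $p<d'/d$ and $[[H:\Z^d]]=[[H':\Z^{d'}]]$;
\item $d=d'$, $p<\infty$ and $[[H:\Z^d]]=[[H':\Z^d]]$;
\item $d=d'$, $p=\infty$ and $AH=H'$ for some $A$ in $GL_d(\Q)$ with
$\det A=\pm1$.
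\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{main}, with $\omega(t)=t^p$ when $p$ is finite. If
$d>d'$ and $p\geq d'/d$, use the concave gauge $t^{d'/d}$ instead.
\end{proof}

\begin{ex}
\begin{enumerate}
\item Consider the pair $H=\Z[1/2]\oplus\Z[1/15]$ and
$H'=\Z[1/10]\oplus\Z[1/3]$ from \cite{Li} and \cite{GPS}. The odometers
are $\omega$-orbit equivalent for every gauge. Their first cohomology
groups are $H$ and $H'$, by \cite{GPS}. These are not isomorphic, since
only $H'$ has a non-zero element divisible by all powers of $10$. So no
gauge makes the first cohomology group an invariant.
\item The odometers of $\Z[1/2]\oplus\Z[1/3]\oplus\Z[1/5]$ and
$\Z[1/30]^2$ are orbit equivalent with both cocycles in $L^p$ exactly
when $p<2/3$.
\end{enumerate}
\end{ex}

\begin{rem}
Two points are not settled here, both for $d>d'$. For a gauge which is
not concave, we have proved only that $I_{d'/d}(\omega)<\infty$ is
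sufficient. Also, when two gauges are allowed, we do not claim that the
condition $I_{d/d'}(\omega')<\infty$ in Theorem \ref{different} is
necessary. Proposition \ref{bounded}, applied to $h^{-1}$, shows only
that its cocycle cannot be essentially bounded.
\end{rem}

\end{document}
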